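\documentclass[a4paper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\title{{\bfseries A real sextic surface with $46$ handles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Tor}{\mathit{Tor}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\maketitle
\begin{abstract}
The first Betti number of the real part of a nonsingular real sextic in $\CP^3$ is even and at most $94$. The largest value realized so far is $90$, due to A.~Renaudineau. We realize the value $92$, so that the maximum is either $92$ or $94$. Our sextic is a deformation of a double covering of a cubic surface. The branch curve is obtained by Viro's patchworking on a singular degeneration of the cubic.
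\end{abstract}

\section{Introduction}
A \textit{real surface} in $\CP^3$ is the zero set $X$ of a homogeneous polynomial with real coefficients, and its \textit{real part} is $\R X=X\cap\RP^3$. Betti numbers are taken with coefficients in $\Z/2\Z$, and $b_*$ stands for their sum. The letter $\chi$ denotes the Euler characteristic with compact supports, which is additive on semialgebraic sets. We write $S$ for the $2$-sphere and $S_g$ for the closed orientable surface of genus $g$.

Every nonsingular real surface $X$ in $\CP^3$ obeys the following classical restrictions (see \cite{DK}).

\medskip\noindent\textbf{Smith-Thom inequality:}
$$b_*(\R X)\leq b_*(X).$$
\textbf{Petrovsky-Oleinik inequalities:}
$$2-h^{1,1}(X)\leq\chi(\R X)\leq h^{1,1}(X).$$
\textbf{Rokhlin congruence:} if $b_*(\R X)=b_*(X)$ and $\sigma(X)$ is the signature of $X$, then
$$\chi(\R X)\equiv\sigma(X)\mod 16.$$
Since $2b_1(\R X)=b_*(\R X)-\chi(\R X)$, these restrictions bound $b_1(\R X)$ from above.

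\begin{question}
How large can $b_1(\R X)$ be for a nonsingular real surface $X$ of a given degree in $\CP^3$?
\end{question}

The answer is known only up to degree $4$. O.~Viro \cite{Viro80} conjectured the bound $b_1(\R X)\leq h^{1,1}(X)$ for all simply connected real surfaces. I.~Itenberg disproved it, first for double planes \cite{Ite93} and then for surfaces in $\CP^3$ \cite{Ite97}. His construction of plane curves was refined by B.~Haas \cite{Haas} and E.~Brugall\'e \cite{Bru}, among others.

For a sextic one has $b_*(X)=108$, $h^{1,1}(X)=86$ and $\sigma(X)=-64$. The real part is orientable, so $b_1(\R X)$ is even. The two inequalities give $b_1(\R X)\leq 96$, and the congruence excludes equality. Hence $b_1(\R X)\leq 94$. F.~Bihan \cite{Bih01} reached the value $88$. A.~Renaudineau \cite{Ren} reached $90$, with real part $4S\amalg 2S_2\amalg S_{41}$, and left open the existence of a sextic with $b_1(\R X)\geq 92$. We show that such sextics exist.

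\begin{theorem}\label{main}
For each $\alpha\in\{0,1,2\}$ there is a nonsingular real sextic $X$ in $\CP^3$ with
$$\R X\simeq \alpha S\amalg 3S_2\amalg S_{40}.$$
In particular $b_1(\R X)=92$, and the maximal first Betti number of the real part of a nonsingular real sextic is either $92$ or $94$.
\end{theorem}

For $\alpha=0$ the surface also realizes equality in the left Petrovsky-Oleinik inequality.

The sextics of \cite{Bih01} and \cite{Ren} are deformations of triple coverings of a quadric. We use instead another family from Horikawa's list \cite{Hor}, the double coverings of a cubic. The three components $S_2$ come from a chain of triangles with two common apexes. This pattern is a variant of the fragments of Itenberg \cite{Ite93} and Haas \cite{Haas}, and we claim no novelty for it. The difficulty is to find room for it, since it needs a $2\times 4$ block of even interior points, which the usual toric model of a cubic surface does not provide. The new ingredient is a deeper degeneration of the cubic whose polygon contains such a block. It was suggested by the theory of mutations of polygons and of degenerations of del Pezzo surfaces \cite{ACGK,HP,Ilten}. No result of that theory is needed, because we give the degeneration by explicit equations.

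Section \ref{secViro} recalls the combinatorial patchworking of curves, and Section \ref{secEuler} computes the Euler characteristic of the region where a Viro polynomial is nonnegative. In Section \ref{secDef} we produce a real sextic from any suitable Laurent polynomial supported on a certain pentagon. The polynomial itself is constructed in Section \ref{secConstr}.

We have not been able to decide whether $94$ is attained. By Remark \ref{last}, a sextic attaining it must have at least five real components of genus greater than $1$.

\section{Viro's method}\label{secViro}
Let $\Delta\subset\R^2$ be a convex lattice polygon and let $\Tor(\Delta)$ be its toric surface. A point of $\Z^2$ is \textit{even} if both its coordinates are even, and \textit{odd} otherwise. A lattice triangulation $\tau$ of $\Delta$ is \textit{primitive} if every lattice point of $\Delta$ is one of its vertices. The three vertices of a triangle of $\tau$ then have different classes modulo $2$. A subdivision of $\Delta$ is \textit{convex} if its cells are the domains of linearity of a convex function $\nu$.

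Let $m$ be a lattice point which is not a vertex of a given subdivision. The \textit{star subdivision} at $m$ replaces each cell containing $m$ by the triangles spanned by $m$ and the sides of the cell which do not contain $m$. It preserves convexity: lower $\nu(m)$ slightly and take the convex envelope.

Fix a convex primitive triangulation $\tau$ and a sign $\delta_{ij}=\pm1$ at each lattice point $(i,j)$ of $\Delta$. Index the quadrants of $(\R^*)^2$ by $\varepsilon=(\varepsilon_1,\varepsilon_2)\in\{\pm\}^2$. The \textit{sign of $(i,j)$ in the quadrant $\varepsilon$} is $\delta_{ij}\varepsilon_1^i\varepsilon_2^j$. Extend these signs to a function on $\Delta$ which is affine on each triangle, and let $\Omega_\varepsilon$ be the set where this function is nonnegative. Let $K_\varepsilon$ be the subcomplex formed by the simplices of $\tau$ all of whose vertices are positive in the quadrant $\varepsilon$. Then $\Omega_\varepsilon$ is a regular neighborhood of $K_\varepsilon$ in $\Delta$, and it retracts onto $K_\varepsilon$ compatibly with the faces of $\Delta$.

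\begin{definition}
A Laurent polynomial in two variables is \emph{non-degenerate} if its truncation to each face of its Newton polygon, the polygon itself included, has no critical zero in $(\C^*)^2$.
\end{definition}

\begin{theorem}[O.~Viro, see \cite{ViroP} and {\cite[Chapter 11]{GKZ}}]\label{viro}
For all sufficiently small $t>0$, the \emph{Viro polynomial}
$$F=\sum_{(i,j)\in\Delta\cap\Z^2}\delta_{ij}\,t^{\nu(i,j)}x^iy^j$$
is non-degenerate. For each $\varepsilon$ there is a homeomorphism from the closure of the quadrant $\varepsilon$ in $\R\Tor(\Delta)$ onto $\Delta$ which matches the toric strata with the faces of $\Delta$ and takes the closure of $\{F\geq0\}$ to $\Omega_\varepsilon$.
\end{theorem}

Along the orbit of a side with primitive normal $(n_1,n_2)$, the quadrant $\varepsilon$ is adjacent to the quadrant $((-1)^{n_1}\varepsilon_1,(-1)^{n_2}\varepsilon_2)$. The theorem also shows that the part of $\Omega_\varepsilon$ lying in an open face of $\Delta$ has Euler characteristic $\sum(-1)^{\dim\sigma}$, the sum being taken over the open simplices $\sigma$ of $K_\varepsilon$ contained in that face.

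\section{Euler characteristic of the positive part}\label{secEuler}
Let $N$ be the number of lattice points of $\Delta$. Let $I_0$ and $J_0$ be the numbers of even points in its interior and on its boundary.

\begin{proposition}\label{euler}
Assume that
\begin{itemize}
\item every triangle of $\tau$ with three odd vertices has a negative product of signs;
\item every even point has the sign $+$, except for $\ell$ interior points, each of which belongs to exactly three triangles.
\end{itemize}
Then the Viro polynomial $F$ satisfies
$$\chi\bigl(\{F\geq0\}\cap(\R^*)^2\bigr)=3-N+2I_0+J_0-\ell.$$
\end{proposition}

\begin{proof}
We count the interior open simplices of $\tau$, each with weight $(-1)^{\dim}$ times the number of complexes $K_\varepsilon$ containing it. An odd vertex lies in two of these complexes, and an edge with odd endpoints lies in one. A triangle with odd vertices has the same product of signs in all quadrants, so it lies in none. A positive even vertex lies in four complexes, an edge containing it in two, and a triangle containing it in one. A simplex containing a negative even vertex lies in none.

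Let $I$ be the number of interior lattice points and $E$ the number of interior edges. Give every interior edge the provisional weight $-1$, and make the correction at the even vertices. A positive even vertex belonging to $d$ triangles then contributes $4-d+d=4$ if it is interior, and $-(d-1)+d=1$ if it is on the boundary. A negative even vertex contributes $3$. The total is
$$2(I-I_0)-E+4I_0+J_0-\ell,$$
and Euler's formula gives $E=2I+N-3$.
\end{proof}

\section{An equivariant deformation}\label{secDef}
Let $\Pi$ be the pentagon with vertices
$$A_1=(0,-1),\quad A_2=(7,6),\quad A_3=(-6,6),\quad A_4=(-6,3),\quad A_5=(-2,0).$$
It is given by the inequalities
$$i-j\leq1,\qquad j\leq6,\qquad i\geq-6,\qquad 3i+4j\geq-6,\qquad i+2j\geq-2.$$
Let $W\subset\R\Tor(\Pi)$ be the union of $(\R^*)^2$, the orbits of the three sides $[A_2A_3]$, $[A_3A_4]$, $[A_4A_5]$, and the orbit of the vertex $A_3$. Each of these faces contains an even point. Hence the sign of a real polynomial $F$ with Newton polygon $\Pi$ extends to $W$: near each orbit, divide $F$ by the corresponding even monomial. We put $W_+(F)=\{F\geq0\}\subset W$.

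\begin{definition}
A real polynomial $F$ with Newton polygon $\Pi$ is \emph{admissible} if
\begin{itemize}
\item it is non-degenerate;
\item its coefficients at $A_1$ and $A_4$ are negative, and its coefficient at $A_5$ is positive;
\item its truncation to $[A_1A_2]$ is $y^{-1}$ times a polynomial in $xy$ with seven real roots.
\end{itemize}
\end{definition}

\begin{proposition}\label{cubic}
Let $F$ be admissible. Suppose that $W_+(F)$ consists of compact components $C_1,\dots,C_n$ contained in $(\R^*)^2$ and of one further component. Then there are a real cubic form $G$ and a real sextic form $H$ in four variables with the following properties.
\begin{itemize}
\item The surface $\{G=0\}$ and the curve $\{G=H=0\}$ are nonsingular at their real points.
\item The surface $B=\{G=0,\ H\geq0\}\subset\RP^3$ is homeomorphic to $C_1\amalg\dots\amalg C_n\amalg C_0$, where $C_0$ is connected and has nonempty boundary.
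\item $\chi(B)=\chi(W_+(F))$.
\end{itemize}
\end{proposition}

The next statement is the classical doubling construction (compare \cite{Viro79,Bih03}).

\begin{proposition}\label{double}
Let $G$, $H$ and $B$ be as in Proposition \ref{cubic}. There is a nonsingular real sextic $X$ in $\CP^3$ whose real components correspond bijectively to the components of $B$. The real component corresponding to $C_l$ is orientable and has Euler characteristic $2\chi(C_l)$.
\end{proposition}

\begin{proof}
Give a new variable $\zeta$ the weight $3$, and consider the surfaces $\{G=\eta\zeta,\ \zeta^2=H\}$ in $\CP(1,1,1,1,3)$. They avoid the singular point of the ambient space. For $\eta=0$ the real part is nonsingular, and it is a double covering of $B$ folded along $\partial B$. Every component of $B$ has nonempty boundary, so its preimage is connected and has twice its Euler characteristic. The real part keeps its topology for small $\eta\neq0$, and the surface is then isomorphic to the sextic $G^2=\eta^2H$. A small real perturbation removes the imaginary singular points without changing the topology of the real part. Finally, a surface of even degree is two-sided in $\RP^3$, hence orientable.
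\end{proof}

The remainder of this section proves Proposition \ref{cubic}. Write the truncation of $F$ to $[A_1A_2]$ as
$$-\kappa\,y^{-1}\prod_{k=1}^7(1+\gamma_kxy),$$
where $\kappa>0$ and the $\gamma_k$ are real, nonzero and distinct. Put
$$h(c,w)=\prod_{k=1}^5(w+\gamma_kc),\qquad Q(c,w)=-\kappa(w+\gamma_6c)(w+\gamma_7c).$$
Define a number $\lambda$ and forms $h_4$, $h_3$ of degrees $4$, $3$ by
$$h=w^5+c\,h_4,\qquad h_4=\lambda w^4+c\,h_3.$$

\subsection{A family of surfaces}
Consider variables $w,a,b,c$ of weight $1$, variables $u,v,p$ of weights $2,3,4$, and a parameter $s$. Abbreviate
$$b'=b+3sw,\qquad \beta=2s^2,\qquad e=a^2w+\beta\lambda aw^2+\beta^2h_3.$$
Let $\V\subset\C^7\times\C$ be the closure of the set where $bc\neq0$ and
\begin{align}
ac&=bb'+\beta w^2, \label{r1}\\
bu&=e, \label{r2}\\
bp&=h, \label{r3}\\
bv&=aw^3+\beta h_4. \label{r4}
\end{align}
This set is a graph over an open subset of the $(w,b,c,s)$-space, so $\V$ is irreducible of dimension $4$. The following relations also hold on $\V$:
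\begin{align}
cv&=b'w^3+\beta p, \label{r5}\\
cu&=b'w(a+\beta\lambda w)+\beta v, \label{r6}\\
av&=uw^2+\beta b'h_3, \label{r7}\\
ap&=vw^2+b'h_4, \label{r8}\\
up&=v^2+b'w(\lambda vw+b'h_3). \label{r9}
\end{align}
To check (\ref{r5})--(\ref{r8}), multiply by $b$, substitute (\ref{r2})--(\ref{r4}) and use (\ref{r1}). For (\ref{r9}), use in turn (\ref{r3}) and (\ref{r4}), then (\ref{r6}) and (\ref{r7}), then (\ref{r1}) and (\ref{r4}):
\begin{align*}
b(up-v^2)&=w^3(uw^2-av)+h_4(cu-\beta v)\\
&=b'w\bigl((a+\beta\lambda w)h_4-\beta w^2h_3\bigr)=bb'w(\lambda vw+b'h_3).
\end{align*}

For real $s$, let $M_s$ be the set of nonzero real points of the fiber of $\V$ over $s$, divided by the weighted action of $\R^*$. The spaces $M_s$ form a proper family over $\R$, and a real form of even weight has a well-defined sign on them. Let $U_\pm$ be the point whose only nonzero coordinate is $u=\pm1$, and $P_\pm$ the point whose only nonzero coordinate is $p=\pm1$. Below, $O(k)$ denotes a function of the three indicated coordinates which depends analytically on $s$ and vanishes to order at least $k$ at the origin.

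\begin{lemma}\label{charts}
The family $M_s$ has the following charts.
\begin{enumerate}
\item[\rm(a)] The part $c\neq0$ is the surface $bp=h(1,w)$ in the $(w,b,p)$-space. Here $c=1$.
\item[\rm(b)] The part $a\neq0$ is the surface $bu=e$ in the $(w,b,u)$-space. Here $a=1$ and $c=bb'+\beta w^2$. For $s=0$ the equation is $bu=w$.
\item[\rm(c)] The part $\pm p>0$ is the quotient by $-\mathrm{id}$ of the surface
$$cz=\pm(w^4\pm s)(w^4\pm2s)$$
in the $(c,z,w)$-space. Here $p=\pm1$ and $z=v\mp w^3h_4$.
\item[\rm(d)] For small $s$, a neighborhood of $U_\pm$ is the quotient by $-\mathrm{id}$ of a surface $av\mp w^2+O(4)=0$ in the $(a,v,w)$-space. Here $u=\pm1$.
\end{enumerate}
These charts cover $M_0$. The family is smooth over $s$ along $M_0^*=M_0\setminus\{U_\pm,P_\pm\}$.
\end{lemma}

\begin{proof}
If $c\neq0$, relations (\ref{r1}), (\ref{r5}), (\ref{r6}) determine $a,v,u$, and (\ref{r3}) remains. If $a\neq0$, relations (\ref{r1}), (\ref{r7}), (\ref{r8}) determine $c,v,p$, and (\ref{r2}) remains. If $p\neq0$, relations (\ref{r3}), (\ref{r8}), (\ref{r9}) determine $b,a,u$, and (\ref{r5}) remains; it can be rewritten as
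$$c\,(v-w^3h_4/p)=(w^4+sp)(w^4+2sp)/p.$$
In each case the remaining equation is linear in one variable, with coprime coefficients. It therefore defines an irreducible variety of dimension $4$, which must coincide with the corresponding open subset of $\V$. This proves (a), (b) and (c).

By (b), the points $U_\pm$ belong to $M_0$: let $a\to0$ with $u=\pm1$ and all other coordinates zero. Near $U_\pm$, the implicit function theorem solves (\ref{r2}), (\ref{r6}), (\ref{r9}) for $b,c,p$, and (\ref{r7}) takes the form given in (d). The resulting complex germ is irreducible of dimension $4$, so it is the germ of $\V$.

If $s=a=c=0$, then $b=w=0$ and $v^2=up$ by (\ref{r1}), (\ref{r3}) and (\ref{r9}). Such a point has $p\neq0$ or is one of $U_\pm$, so the charts cover $M_0$. Smoothness can be read off the equations.
\end{proof}

\subsection{The special fiber}
The subset $wbc\neq0$ of $M_0$ is identified with $(\R^*)^2$ by
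$$w=1,\quad a=\frac yx,\quad b=y,\quad c=xy,\quad u=\frac y{x^2},\quad v=\frac1x,\quad p=\frac{h(xy,1)}y.$$
Under this identification, the truncation of $F$ to $[A_1A_2]$ equals $p\,Q(c,w)$. Every other lattice point $(i,j)$ of $\Pi$ satisfies $i\leq j$ and $j\geq0$, and $x^iy^j$ is then a monomial of weight $6$:
$$x^iy^j=\begin{cases}
b^{j-i}c^iw^{6-j}&\text{if }0\leq i\leq j,\\
a^{-i}b^{i+j}w^{6-j}&\text{if }0\leq-i\leq j,\\
a^{i+2j}u^{-i-j}w^{6+i}&\text{if }j\leq-i\leq2j,\\
u^jv^{-i-2j}w^{6+3i+4j}&\text{if }0\leq2j\leq-i.
\end{cases}$$
Thus $F$ is the restriction of a real form of weight $6$,
$$f=p\,Q(c,w)+f_1(w,a,b,c,u,v).$$
The coefficient of $v^2$ in $f$ is that of $F$ at $A_5$, so it is positive. The coefficient of $u^3$ is that of $F$ at $A_4$, so $f(U_-)>0$ and $f(U_+)<0$. We use the same form $f$ for all $s$.

\begin{lemma}\label{special}
The function $f$ vanishes transversally on $M_0^*$. The surface $B_0=M_0^*\cap\{f\geq0\}$ consists of $C_1,\dots,C_n$ and one further component, and $\chi(B_0)=\chi(W_+(F))$.
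\end{lemma}

\begin{proof}
We split $M_0^*$ into three parts.

The part $a\neq0$ is a plane with coordinates $(b,u)=(x,1/y)$, by chart (b). These are the toric coordinates at $A_3$, and in them $f=x^6y^{-6}F$.

The part $a=c=0$ is the curve $b=w=0$, $v^2=up\neq0$. Near it we normalize $v=1$. By chart (c), $w$ and $u$ are local coordinates, and one has $x=w^3$, $y=uw^4$. Hence $(x^{-4}y^3,x^{-1}y)=(u^3,uw)$ are local coordinates as well. These are toric coordinates along the orbit of $[A_4A_5]$, and in them $f=x^2F$.

These two parts together form a copy of $W$. On it, $\{f\geq0\}$ is $W_+(F)$, and $f$ vanishes transversally because $F$ is non-degenerate.

The part $a=0$, $c\neq0$ consists of the five lines $b=h(1,w)=0$ of chart (a). On each of them $u=v=0$, and $f$ is an affine function of $p$. This function is not constant, since $Q$ and $h$ are coprime. So $f$ vanishes transversally there too, and $B_0$ is the union of $W_+(F)$ and five closed half-lines. These half-lines have $\chi=0$, lie in the closure of $W_+(F)$, and do not meet the compact sets $C_l$.
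\end{proof}

\subsection{Smoothing the points $P_\pm$}
In chart (c), put $r=\sqrt{c^2+z^2}$ and define $D_\pm\subset M_s$ by $r\leq\rho$, $|w|\leq K\rho$.

\begin{lemma}\label{local}
Choose $K$ large, then $\rho>0$ small, then $s>0$ small. Then $M_s$ is nonsingular in $D_\pm$, and $\{f=0\}\cap D_\pm$ is a nonempty union of nonsingular arcs. Every component of $\{f\geq0\}\cap D_\pm$ meets $\partial D_\pm$, and
$$\chi(\{f\geq0\}\cap D_+)=1,\qquad \chi(\{f\geq0\}\cap D_-)=-1.$$
For $s=0$, the surface $M_0$ and the curve $\{f=0\}$ are transverse to the boundary of the cylinder $r\leq\rho$, $|w|\leq K\rho$.
\end{lemma}

\begin{proof}
Relations (\ref{r3}), (\ref{r8}) and (\ref{r9}) give $b=O(5)$, $a=O(3)$ and $u=O(2)$, while $v=z+O(7)$. So every monomial of $f_1$ other than $v^2$ is $O(4)$. With $\tilde w=w+\frac12(\gamma_6+\gamma_7)c$ we obtain
$$\pm f/\kappa=g+O(4),\qquad g=\mu c^2\pm\mu'z^2-\tilde w^2,$$
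for some constants $\mu,\mu'>0$. The surface is given by
$$\psi=\pm2s^2,\qquad \psi=cz-3sw^4\mp w^8=cz+O(4).$$
Choose $K$ such that $g<0$ at all nonzero points with $|w|\geq Kr$.

\medskip\noindent\textit{The region $\pm f\geq0$.} On the cone $\{g\geq0\}\setminus\{0\}$ one has $r>0$, and we claim that:
\begin{enumerate}
\item[(i)] $d(cz)\neq0$, and $d(cz)$, $dg$ are independent where $g=0$;
\item[(ii)] $d(cz)$, $dr$ are independent where $cz=0$, and $d(cz)$, $dr$, $dg$ are independent where $cz=g=0$.
\end{enumerate}
Indeed, if $cz=g=0$, then $\tilde w\neq0$, so $\partial g/\partial w\neq0$. This gives (ii). Suppose that $dg=\xi\,d(cz)$ at a point where $g=0$. Then $\xi\neq0$ since $g$ is nondegenerate, so $cz=0$ by Euler's identity. But also $\partial g/\partial w=0$, a contradiction. This gives (i).

Let $g_\theta$ and $\psi_\theta$ be obtained from $\pm f/\kappa$ and $\psi$ by multiplying their $O(4)$ terms by $\theta\in[0,1]$. Properties (i) and (ii) are open conditions on a compact set of rays. Hence, if $\rho$ is small, they hold for $g_\theta$ and $\psi_\theta$ on the part $g_\theta\geq0$ of the punctured cylinder, uniformly in $\theta$ and $|s|\leq1$. Property (ii) even holds wherever $|\psi_\theta|/r^2$ is below a fixed positive constant. Moreover, $g_\theta<0$ on the top and bottom of the cylinder. By Ehresmann's theorem, for small $s>0$ the surfaces with corners
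$$\{\psi_\theta=\pm2s^2,\ g_\theta\geq0,\ r\leq\rho,\ |w|\leq K\rho\}/\pm\mathrm{id}$$
are diffeomorphic to one another, by diffeomorphisms respecting the curves $g_\theta=0$.

For $\theta=0$ this surface is the set $\tilde w^2\leq\mu c^2\pm\mu'z^2$ lying over the arc $cz=\pm2s^2$, $c>0$, $r\leq\rho$. It is a disc. The curve $g=0$ consists of two arcs of its boundary for the upper sign, and of one arc for the lower sign. Taking $\theta=1$, we get
$$\chi(\{f\geq0\}\cap D_+)=1,\qquad \chi(\{f<0\}\cap D_-)=1-1=0.$$

\medskip\noindent\textit{The surfaces $D_\pm$.} The right-hand side of the equation in chart (c) has simple roots for $s>0$, so $M_s$ is nonsingular in $D_\pm$. Before taking the quotient, $D_-$ projects onto the interval $|w|\leq K\rho$. The fiber is a cross over the four real roots of $(w^4-s)(w^4-2s)$, and a pair of arcs of a hyperbola elsewhere. The Euler characteristic is thus $2-4=-2$. Since $-\mathrm{id}$ acts freely, $\chi(D_-)=-1$, and so $\chi(\{f\geq0\}\cap D_-)=-1$.

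In both $D_+$ and $D_-$, each of these hyperbolic arcs and crosses reaches $r=\rho$, so $D_\pm$ has no closed component. The curve $\{f=0\}$ has no closed component in $D_\pm$ either. Therefore every component of $\{f\geq0\}\cap D_\pm$ meets $\partial D_\pm$.

Finally, let $s=0$. The curve is transverse to the boundary of the cylinder by (ii). So is the surface $cz=\pm w^8$, because its slices $w=\mathrm{const}$ are transverse to the circle $r=\rho$ and the two extreme slices are nonsingular.
\end{proof}

\subsection{Passing to a cubic surface}
\begin{proof}[Proof of Proposition \ref{cubic}]
\textit{Step 1: from $s=0$ to $s>0$.} Take the neighborhoods $D_\pm$ of $P_\pm$ and small neighborhoods of $U_\pm$, all disjoint from $C_1,\dots,C_n$. By Lemma \ref{charts}(d) we may assume that, in the neighborhoods of $U_\pm$, the function $f$ does not vanish and $M_s$ is a cone over a circle for all small $s$. By the local conic structure of semialgebraic sets we may assume that $B_0\cap D_\pm$ is the product of $B_0\cap\partial D_\pm$ with a half-open interval. In particular $\chi(B_0\cap D_\pm)=0$.

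Outside these four neighborhoods, the pair $(M_s,\{f\geq0\})$ does not change for small $s$, by Lemmas \ref{charts} and \ref{special} and Ehresmann's theorem. Fix a small $s>0$ and put
$$B_s=(M_s\setminus\{U_\pm\})\cap\{f\geq0\}.$$
By Lemma \ref{local}, the function $f$ vanishes transversally on $M_s\setminus\{U_\pm\}$, and
$$\chi(B_s)=\chi(B_0)+1-1=\chi(W_+(F)).$$
The pieces inserted in $D_\pm$ are all attached to the component of $B_0$ other than $C_1,\dots,C_n$. So $B_s$ consists of copies of $C_1,\dots,C_n$ and of one further component, which has nonempty boundary.

\medskip\noindent\textit{Step 2: eliminating $v$ and $p$.} Since $\beta\neq0$, relations (\ref{r6}) and (\ref{r5}) express $v$ and $p$ as polynomials in $w,a,b,c,u$. Substituting them turns $f$ into a form $\tilde f(w,a,b,c,u)$ of weight $6$. It also embeds the fiber of $\V$ over $s$ as a closed subset of the variety
\begin{equation}\label{ci}
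q=0,\qquad bu=e,
\end{equation}
where $q=ac-(b+sw)(b+2sw)$ is a nondegenerate quadratic form.

On the nonsingular conic $\{b=q=0\}$ one has $c^2e=\beta^2h$. So the cubic form $e$ has six distinct zeros on this conic, namely the five zeros of $h$ and the point $c=w=0$, and they are all simple. It follows that the two equations (\ref{ci}) have independent differentials at every solution off the $u$-axis: if $b\neq0$, look at the coefficient of $du$, and if $b=0$, restrict to the conic. It also follows that the solutions with $b=0$ form a set of dimension $2$, and the same is clearly true for $c=0$. Hence the solutions with $bc\neq0$ are dense in the variety (\ref{ci}). They come from $\V$, so the embedding is onto.

\medskip\noindent\textit{Step 3: smoothing the points $U_\pm$.} For small $\eta>0$, replace (\ref{ci}) by
\begin{equation}\label{ci2}
q=\eta u,\qquad bu=e.
\end{equation}
Away from $U_\pm$, this changes the real surface and the region $\{\tilde f\geq0\}$ only by an isotopy. Near $U_\pm$ we have $u=\pm1$, the second equation determines $b=O(3)$ as a function of $(a,c,w)$, and the first equation becomes
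$$\beta w^2-ac+O(4)=\mp\eta.$$
So both points are smoothed. Near $U_+$ one has $\tilde f<0$, and the region is not affected. Near $U_-$ one has $\tilde f>0$, and the punctured cone is replaced by the quotient of a one-sheeted hyperboloid by $-\mathrm{id}$. This is a M\"obius band. Neither the Euler characteristic nor the number of components of the region changes.

Eliminating $u$ identifies the surface (\ref{ci2}) with a cubic in the projective space with coordinates $(w:a:b:c)$. The forms
$$G=bq-\eta e,\qquad H=\tilde f(w,a,b,c,q/\eta)$$
have all the required properties.
\end{proof}

\section{Construction of a surface $X$ of degree $6$ with $46$ handles}\label{secConstr}
By a \textit{pair of pants} we mean a compact disc with two holes.

\begin{proposition}\label{curve}
For each $\alpha\in\{0,1,2\}$ there is an admissible polynomial $F$ such that $\chi(W_+(F))=\alpha-42$, and such that $W_+(F)$ consists of three pairs of pants in $(\R^*)^2$, of $\alpha$ compact discs in $(\R^*)^2$, and of one further component.
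\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Propositions \ref{cubic} and \ref{double} to $F$. Each pair of pants gives a component $S_2$ of $\R X$, and each disc gives a sphere. The component $C_0$ has Euler characteristic $(\alpha-42)+3-\alpha=-39$. It gives a closed orientable surface of Euler characteristic $-78$, that is, $S_{40}$. Thus $b_1(\R X)=3\cdot4+80=92$.
\end{proof}

It remains to prove Proposition \ref{curve}.

\subsection{The triangulation and the signs}
The rows $j=-1,0,\dots,6$ of $\Pi$ contain $1,4,6,8,11,12,13,14$ lattice points, so $N=69$. There are $J_0=9$ even points on the boundary: $A_5$, $(-6,4)$ and seven points of $[A_2A_3]$. There are $I_0=10$ even points in the interior: $(0,0)$, $(4,4)$ and the eight points of $\{-4,-2,0,2\}\times\{2,4\}$.

Put $R_+=(-1,6)$ and $R_-=(-1,0)$. Cut $\Pi$ along the line $j=3$, which gives a convex subdivision. Then perform star subdivisions, in this order, at
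\begin{itemize}
\item the points $R_+$ and $R_-$;
\item the points $(i,3)$ with $-5\leq i\leq3$;
\item the points $(1,1)$, $(3,5)$ and $(5,4)$;
\item all the remaining lattice points of $\Pi$, in any order.
\end{itemize}
The result is a convex primitive triangulation $\tau$ (see Figure \ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!20] (-1,6)--(-5,3)--(-1,0)--(-3,3)--cycle;
\fill[gray!20] (-1,6)--(-2,3)--(-1,0)--(0,3)--cycle;
\fill[gray!20] (-1,6)--(1,3)--(-1,0)--(3,3)--cycle;
\draw[thick] (0,-1)--(7,6)--(-6,6)--(-6,3)--(-2,0)--cycle;
\foreach \x in {-6,-5,-3,-2,0,1,3,4} {\draw (-1,6)--(\x,3)--(-1,0);}
\draw (-6,3)--(4,3);
\draw (-1,0)--(0,-1)--(1,1)--cycle;
\draw (4,3)--(3,5)--(5,4);
\filldraw[fill=white] (0,-1) circle (0.09);
\foreach \y/\lo/\hi in {0/-2/1,1/-3/2,2/-4/3,3/-6/4,4/-6/5,5/-6/6,6/-6/7}
 {\foreach \x in {\lo,...,\hi} {\filldraw[fill=white] (\x,\y) circle (0.09);}}
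\foreach \x/\y in {-6/6,-4/6,-2/6,0/6,2/6,4/6,6/6,-6/4,-2/0,-5/3,-4/3,-3/3,-2/1,-2/5,1/3,2/3,3/3,0/1,0/5}
 {\fill (\x,\y) circle (0.11);}
\filldraw[fill=gray] (-0.12,-0.12) rectangle (0.12,0.12);
\filldraw[fill=gray] (3.88,3.88) rectangle (4.12,4.12);
\node[below] at (0,-1.1) {$A_1$};
\node[above] at (7,6.1) {$A_2$};
\node[above] at (-6,6.1) {$A_3$};
\node[left] at (-6.1,3) {$A_4$};
\node[below left] at (-2,0) {$A_5$};
\node[above] at (-1,6.1) {$R_+$};
\node at (-1.35,-0.05) {\scriptsize $R_-$};
\end{tikzpicture}
\caption{The pentagon $\Pi$, the ten big triangles and the three lenses (shaded). Black points have the sign $+$ and white points the sign $-$. Exactly $\alpha$ of the two squares have the sign $+$.}
\label{fig}
\end{figure}

Before the last series of subdivisions, the following ten \textit{big triangles} are cells:
\begin{itemize}
\item the eight triangles with vertices $R_\pm$, $(i,3)$, $(i+1,3)$, for $i=-6,-3,0,3$;
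\item the triangle $R_-$, $(0,-1)$, $(1,1)$ and the triangle $(4,3)$, $(5,4)$, $(3,5)$.
\end{itemize}
Each of them has area $3/2$ and primitive sides, and its only other lattice point is its centroid. The ten centroids are the ten even interior points of $\Pi$. So each even interior point belongs to exactly three triangles of $\tau$.

Let $\Lambda$ be the quadrilateral with vertices $A_4$, $R_-$, $(4,3)$, $R_+$. It is the union of the first eight big triangles and of three \textit{lenses} $L_1,L_2,L_3$. The lens $L_k$ is the union of the two triangles with vertices $R_\pm$, $(3k-8,3)$, $(3k-6,3)$. Its lattice points are
\begin{itemize}
\item the four points $R_\pm$ and $(2k-5,3\pm1)$, which are congruent to $(1,0)$ modulo $2$;
\item the five points $(3k-8,3)$, $(3k-6,3)$, $(3k-7,3)$ and $(k-3,3\pm2)$, whose second coordinate is odd.
\end{itemize}
Apart from $(3k-8,3)$ and $(3k-6,3)$, all these points lie on the broken line from $R_+$ through $(3k-7,3)$ to $R_-$, and $\tau$ joins each of them to both $(3k-8,3)$ and $(3k-6,3)$. Hence the five points with odd second coordinate span a complete bipartite graph $\Theta_k$ of type $(2,3)$. It lies in the interior of $\Lambda$, and its regular neighborhood is a pair of pants.

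Give the sign $+$ to the vertices of $\Theta_1$ and $\Theta_3$, to the nine even boundary points, and to $\alpha$ of the two points $(0,0)$, $(4,4)$. Give the sign $-$ to all other lattice points. Let $F$ be the corresponding Viro polynomial.

The signs at $A_1$, $A_4$, $A_5$ are $-$, $-$, $+$. All eight lattice points of $[A_1A_2]$ have the sign $-$, so their signs alternate in the quadrant $(+,-)$. By Theorem \ref{viro}, the truncation of $F$ to this side has seven real roots, and $F$ is admissible.

\subsection{The Euler characteristic of $W_+(F)$}
A triangle of $\tau$ in $L_1$ or $L_3$ has two positive vertices and one negative vertex. Any other triangle with three odd vertices has three negative vertices. Proposition \ref{euler} therefore applies with $\ell=10-\alpha$:
$$\chi\bigl(W_+(F)\cap(\R^*)^2\bigr)=3-69+20+9-(10-\alpha)=\alpha-47.$$
The orbit of a side consists of two open intervals. For each of the three sides occurring in $W$, all vertices are positive on one interval, which contributes $-1$. On the other interval the signs alternate, and the contribution is the number of even points interior to the side. So $[A_2A_3]$ contributes $6-1$, $[A_3A_4]$ contributes $1-1$, and $[A_4A_5]$ contributes $0-1$. The positive vertex $A_3$ contributes $1$. Altogether,
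$$\chi(W_+(F))=\alpha-47+5+0-1+1=\alpha-42.$$

\subsection{The components of $W_+(F)$}
Let $\tau'$ be obtained from $\tau$ by erasing the negative even vertices, which lie in no $K_\varepsilon$, and restoring their big triangles. Let $O$ be a union of triangles of $\tau'$ with connected interior. We use the following observation: \textit{if the vertices of $\tau'$ in $O$ which are negative in the quadrant $\varepsilon$ are all congruent modulo $2$, then $K_\varepsilon\cap O$ is connected.} Indeed, every edge of $\tau'$ in $O$ then has a positive endpoint, and the positive vertices of a triangle are joined by its sides.

The set $\Pi\setminus\Lambda$ has three components. Denote their closures by $O_1\ni A_3$, $O_2\ni A_2$ and $O_3\ni A_1$. In $O_1$, $O_2$, $O_3$ and $L_2$ all odd points have the sign $-$, so the observation applies to these regions for $\varepsilon\neq(+,+)$. In $L_1$ and $L_3$ the point $(i,j)$ has the sign $-(-1)^j$, so it applies to them for $\varepsilon\neq(+,-)$. Every vertex of $\tau'$ lies in one of these six regions.
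\begin{itemize}
\item In the quadrants $(-,\pm)$ both $R_+$ and $R_-$ are positive. Each region contains one of them, and each lens contains both. So $K_{(-,+)}$ and $K_{(-,-)}$ are connected.
\item In the quadrant $(+,-)$ the only positive vertices of $\Lambda$ are those of $\Theta_2$ and the two points $A_4\in O_1\cap O_3$ and $(4,3)\in O_2\cap O_3$. So $K_{(+,-)}$ consists of $\Theta_2$ and one other component.
\item The complex $K_{(+,+)}$ consists of $\Theta_1$, $\Theta_3$ and the positive even points, which are isolated. Of these points, $\alpha$ are interior.
\end{itemize}
The three graphs $\Theta_k$ and the $\alpha$ interior points give three pairs of pants and $\alpha$ discs in $(\R^*)^2$.

All the other pieces are joined together in $W$. The three large pieces, lying in the quadrants $(-,+)$, $(-,-)$ and $(+,-)$, meet at the orbit of $A_3$. The piece around an even boundary point in the quadrant $(+,+)$ meets the orbit of $[A_2A_3]$, $[A_3A_4]$ or $[A_4A_5]$ in an interval. Along this interval it is attached to the large piece of the adjacent quadrant. This completes the proof of Proposition \ref{curve}. \qed

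\begin{remark}\label{last}\rm
The value $92$ is optimal among sextics having at most four real components of genus greater than $1$. This follows from a classical argument of Arnold type (see \cite{DK}), which we recall. Let $k$ be the number of such components. If $k=0$, the Smith-Thom inequality gives $b_1(\R X)\leq54$, so assume $k\geq1$.

By the Lefschetz formula and the Hodge index theorem, the part of $H_2(X;\mathbb{Q})$ invariant under conjugation has signature $(10,\,42+\chi(\R X)/2)$. A real component has self-intersection equal to minus its Euler characteristic, so the spheres and tori span a negative semidefinite subspace. Their classes are independent. Otherwise, a nonempty union of some of them would be null-homologous modulo $2$ in $X/\mathrm{conj}$, and would be the branch locus of a double covering. This covering pulls back to an unbranched covering of the simply connected surface $X$, which forces the branch locus to be all of $\R X$, contrary to $k\geq1$. Hence $b_0(\R X)-k\leq42+\chi(\R X)/2$, that is,
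$$b_1(\R X)\leq84+2k.$$
The surfaces of Theorem \ref{main} realize equality with $k=4$, and the value $94$ would require $k\geq5$.
\end{remark}

\end{document}
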